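\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}

\title{Local ratio yields noise-tolerant proper learning of three-dimensional polytopes and of unions of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

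\begin{document}
\maketitle

\begin{abstract}
We show how to fit a polytope with $k$ facets to noisy labeled points in $\R^3$ in time polynomial in $k$, under an arbitrary distribution. We obtain: (1) error $\OPT+\eps$ under Massart noise, with at most $k$ facets; (2) error $O(\OPT^{1/9})+\eps$ under adversarial noise, with at most $k$ facets; (3) error at most $38$ times the minimum on any weighted point set, with $O(k)$ facets. The same bounds hold for unions of $k$ disks in the plane. The third result also gives a constant-factor approximation, using $O(k)$ pieces, for max-affine least-squares regression in two variables. All the algorithms repeatedly charge a small set of points that explains why the current data cannot be fitted.
\end{abstract}

\section{Introduction}

Given red and blue points, we look for a convex polytope with at most $k$ facets that contains the red points and excludes the blue ones, with as few exceptions as possible. This is the \emph{minimum disagreement} problem. It is the computational task behind \emph{proper} learning of intersections of halfspaces from noisy examples, where ``proper'' means that the hypothesis must itself be an intersection of $k$ halfspaces.

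In the plane, the problem can be solved in time polynomial in both $k$ and the number $n$ of points \cite{FK96}; see \cite{EGR25} for recent improvements. In three dimensions, Dobkin and Gunopulos \cite{DG95} gave an exact algorithm with running time $O(n^{3k-1}\log n)$ in 1995. The exponential dependence on $k$ cannot simply be removed, since the problem is NP-hard in $\R^3$ even when the number of facets is unrestricted \cite{ALP22}. A learner, however, need only be approximately optimal. Can three-dimensional polytopes be properly learned from noisy examples in time polynomial in $k$?

Without noise the answer is yes: list the halfspaces that contain no red point, and cover almost all the blue points with $k$ of them using the approximation scheme of Chaplick, De, Ravsky and Spoerhase \cite{CDRS18}. This method is fragile. One mislabeled red point can lie beyond many facets of the target, and it removes all of them from the list. Noise can also be handled by $L_1$ regression \cite{KKMS08}, but then the hypothesis is not convex.

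In this paper we answer the question positively. For Massart noise we reach the optimal error. For adversarial noise we reach an error that tends to zero with the noise rate, independently of $k$. To our knowledge, no proper learner with running time polynomial in $k$ was known with either guarantee. We do \emph{not} reach error $\OPT+\eps$ under adversarial noise, and that case remains open.

\subsection{Results}

A \emph{halfspace} is a set $\{x: f(x)>0\}$ with $f$ affine, possibly constant. A \emph{$k$-polytope} is the complement in $\R^3$ of a union of at most $k$ halfspaces; it may be unbounded. It \emph{misclassifies} the red points outside it and the blue points inside it. For a distribution $\calD$ on labeled points, $\err_\calD(Q)$ is the probability that $Q$ misclassifies an example, and $\OPT$ is the infimum of $\err_\calD$ over $k$-polytopes. Our algorithms may be randomized. Coordinates are rational, and polynomial factors in their bit length are omitted.

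All our results use the following local-ratio scheme \cite{BE85}. It is parameterized by a \emph{rule}. Given the points that have survived so far, the rule either returns a polytope or assigns to some blue points $b$ a set $\wit(b)$ of surviving points, called the \emph{witnesses} of $b$.

\begin{algorithm}
\caption{Discarding witnesses}\label{algo:main}
\begin{algorithmic}[1]
\State \textbf{Input:} red and blue points with positive weights $w$, and a rule
\State $\rho\gets w$
\While{the rule, applied to the surviving points, returns witness sets}
\State $c(p)\gets|\{b: p\in\wit(b)\}|$ for every surviving point $p$
\State $\rho\gets\rho-\lambda c$, where $\lambda=\min\{\rho(p)/c(p): c(p)>0\}$
\State Discard every point $p$ with $\rho(p)=0$
\EndWhile
\State \textbf{Output:} the polytope returned by the rule
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Adversarial noise]\label{thm:adv}
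There is an algorithm that, given $k$, $0<\eps<1/2$ and $O((k/\eps)\log(1/\eps))$ examples from an arbitrary distribution $\calD$, runs in time $2^{\poly(1/\eps)}k^{O(1)}$ and, with probability at least $4/5$, outputs a $k$-polytope $Q$ with
$$\err_\calD(Q)\le \eps+O(\eps^{-8})\cdot\OPT .$$
\end{theorem}

Run this algorithm with accuracies $1/4,1/8,\dots$ down to about $\eps$, and select the best output on $O(\eps^{-2}\log(1/\eps))$ fresh examples. One of these accuracies is within a constant factor of $\max(\eps,\OPT^{1/9})$. Rescaling $\eps$, we obtain the following.

\begin{cor}
In time $2^{\poly(1/\eps)}k^{O(1)}$ one can find, with probability at least $2/3$, a $k$-polytope of error $O(\OPT^{1/9})+\eps$. The hidden constant is absolute.
\end{cor}

In the \emph{Massart} model \cite{MN06}, the point $x$ has an arbitrary distribution. Its label is given by a target $k$-polytope $Q^*$ and is then flipped with an unknown probability $\zeta(x)\le\zeta<1/2$.

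\begin{theorem}[Massart noise]\label{thm:massart}
There is an algorithm that, given $k$, $\eps$, $\zeta$ and examples with Massart noise, runs in time $2^{\poly(1/\eps)}\poly(k,1/(1-2\zeta))$ and, with probability at least $2/3$, outputs a $k$-polytope $Q$ with $\Pr[x\in Q\triangle Q^*]\le\eps$. In particular, $\err_\calD(Q)\le\OPT+\eps$.
\end{theorem}

If a constant factor more facets is allowed, the guarantee becomes purely multiplicative. For a finite weighted input, let $\opt$ be the minimum weight misclassified by a $k$-polytope.

\begin{theorem}[Weighted point sets]\label{thm:bi}
There is a polynomial-time algorithm that, given weighted red and blue points in $\R^3$ and an integer $k\ge1$, outputs an $O(k)$-polytope that misclassifies weight at most $38\cdot\opt$.
\end{theorem}

In \emph{max-affine regression} \cite{MB09}, one fits real-valued data by a maximum of $k$ affine functions, called pieces.

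\begin{theorem}[Regression]\label{thm:reg}
Fix an integer $p\ge1$. Given $(x_1,y_1),\dots,(x_n,y_n)\in\R^2\times\R$, $k\geq 1$ and $\delta>0$, one can compute, in time polynomial in the input size and in $\log(1/\delta)$, a max-affine function $\varphi$ with $O(k)$ pieces such that
$$\sum_i|\varphi(x_i)-y_i|^p\le 39\sum_i|\varphi^*(x_i)-y_i|^p+\delta$$
for every max-affine function $\varphi^*$ with at most $k$ pieces.
\end{theorem}

Lifting to the paraboloid gives the following; the details are in Section~\ref{sec:disks}.

\begin{cor}\label{cor:disks}
Theorems~\ref{thm:adv}, \ref{thm:massart} and~\ref{thm:bi} also hold for unions of $k$ open disks of arbitrary radii in the plane.
\end{cor}

\subsection{Related work}

Eden, Glinskih and Raskhodnikova \cite{EGR25} give fast proper agnostic learners in the plane and name higher dimensions as a direction for future work. Classifiers in $\R^3$ with at most two constraints and with outliers are studied in \cite{NPF26}. In high dimension, proper learners for polytopes are known under a margin assumption \cite{GKKN18} or under Gaussian marginals \cite{TV26}. Error bounds that are a fixed power of the noise rate were obtained for intersections of halfspaces under the Gaussian distribution by Diakonikolas, Kane and Stewart \cite{DKS18}. We make no assumption on the distribution, but the dimension is three.

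Covering points by halfspaces in $\R^3$ admits constant-factor approximations based on linear programming \cite{BG95,CGKS12} and approximation schemes based on local search \cite{MR10,CDRS18}. These solve the covering subproblem that arises once it is known which red points to disregard. Our contribution is a way to choose those points.

For max-affine regression, Magnani and Boyd \cite{MB09} proposed an alternating heuristic. Ghosh, Pananjady, Guntuboyina and Ramchandran \cite{GPGR19} analyze alternating minimization for random designs. The algorithms of Goel, Kanade, Klivans and Thaler \cite{GKKT17} work in any dimension but take time exponential in $k$. Theorem~\ref{thm:reg} applies to arbitrary data in two variables.

\section{Techniques}

\subsection{Witnesses}

Fix an optimal polytope. Call a blue point $b$ \emph{dirty} if $\wit(b)$ contains a point that this polytope misclassifies, and \emph{clean} otherwise. The algorithm does not know which points are dirty. Still, if the witness sets are small on average and many blue points are dirty, then a fixed fraction of each charge falls on true outliers. This bounds the total weight discarded.

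We therefore need small witness sets such that the optimum treats the clean points no better than we can by using halfspaces that avoid all surviving red points. By Kirchberger's theorem, four red points suffice to explain why one given set of blue points cannot be cut off. The difficulty is that each blue point belongs to very many candidate sets.

\subsection{Shallow sets and separators}

For Theorem~\ref{thm:bi} we take many blue points, no two of which can be cut off together. They are in convex position, so it is enough to explain the edges of their convex hull, which form a planar graph. Hull edges are used in a similar way for hitting sets in \cite{MR10}.

Using only $k$ facets requires more. We first spend $\eps k$ extra halfspaces to ensure that no halfspace avoiding the red points contains $K$ or more of the remaining blue points. We then move such a halfspace continuously to a facet of the optimum. If the blue set being cut off ever becomes infeasible, it first does so while it has fewer than $2K$ points (Lemma~\ref{lem:witness}). In $\R^3$ there are only $O(nK^2)$ such sets, so we can afford to explain all of them.

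The same sparsity gives small separators. They let us solve the covering subproblem by a division into small pieces, as in \cite{Fre87}. At the end we remove the $\eps k$ least useful halfspaces.

\section{Preliminaries}

Point sets are multisets. A \emph{trace} on a finite set $X$ is a set $h\cap X$, where $h$ is a halfspace. All traces on $X$, each with a halfspace that defines it, can be listed in polynomial time.

Let $R$ and $B$ be the surviving red and blue points. A halfspace is \emph{free} if it contains no point of $R$. A set $T\subseteq B$ is \emph{separable} if it lies in a free halfspace, and a point $b$ is separable if $\{b\}$ is. A \emph{blocker} of a non-separable set $T$ is a smallest subset of $R$ that meets every halfspace containing $T$. We fix one blocker for each such $T$; by the next lemma it can be found in polynomial time.

\begin{lem}\label{lem:kirch}
A blocker of $T$ has at most four points. It has at most three if every point of $T$ is separable.
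\end{lem}
\begin{proof}
Kirchberger's theorem \cite{Kir03} states that two finite sets in $\R^3$ can be strictly separated by a plane if this holds for every choice of at most five of their points. So there are $T'\subseteq T$ and $R'\subseteq R$ with $|T'|+|R'|\le5$ such that every halfspace containing $T'$ meets $R'$. We have $|T'|\ge1$, and $|T'|\ge2$ if every point of $T$ is separable.
\end{proof}

\subsection{Traces in three dimensions}

\begin{lem}\label{lem:shallow}
Let $X$ be a multiset of $n$ points in $\R^3$, and let $t\ge2$.
\begin{enumerate}
\item There are $O(nt^2)$ nonempty traces on $X$ of size at most $t$.
\item There are $O(nt)$ pairs of points of $X$ that lie in a trace of size at most $t$.
\end{enumerate}
\end{lem}
\begin{proof}
For points in general position, part 1 is the bound of Clarkson and Shor \cite{CS89}. Every trace is defined by a halfspace with no point of $X$ on its boundary. A small perturbation into general position therefore loses no trace, and the bound holds for all $X$.

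For part 2, sample each point with probability $1/t$. A pair lying in a trace of size at most $t$ is itself a trace on the sample with probability at least $t^{-2}(1-1/t)^{t-2}\ge1/(et^2)$. By part 1, the expected number of two-point traces on the sample is $O(n/t)$.
\end{proof}

\begin{lem}\label{lem:hull}
Let $I$ be a finite set of distinct points, all of them vertices of $\conv(I)$, and let $G$ be the graph of vertices and edges of $\conv(I)$. Then $G$ is planar. A halfspace that contains $b\in I$ and another point of $I$ contains a neighbor of $b$ in $G$.
\end{lem}
\begin{proof}
The graph of a polytope of dimension at most three is planar. Let the halfspace be $\{f>0\}$. From each vertex there is a path, along which $f$ increases, to the face on which $f$ is largest. The graph of that face is connected. Hence the vertices with $f>0$ induce a connected subgraph.
\end{proof}

\subsection{The cost of discarding}

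A rule always returns at least one nonempty witness set, so each round of Algorithm~\ref{algo:main} discards a point. There are thus at most $n$ rounds. Each round multiplies the common denominator of $\rho$ by at most $n$, so all numbers have polynomial length.

\begin{lem}\label{lem:ratio}
Suppose that, in every round, $\sum_b|\wit(b)|$ is at most $\beta$ times the number of dirty points. Then the discarded points have total weight at most $\beta\cdot\opt$.
\end{lem}
\begin{proof}
Let $Z$ be the set of points misclassified by the optimum. Let $c_i$ and $\lambda_i$ be the values in round $i$, with $c_i=0$ on points discarded earlier. Each dirty point contributes at least one to $c_i(Z)$, so $\sum_pc_i(p)\le\beta c_i(Z)$. Every point $p$ satisfies $\sum_i\lambda_ic_i(p)\le w(p)$, with equality if $p$ is discarded. The discarded weight is therefore at most
$$\sum_i\lambda_i\sum_pc_i(p)\le\beta\sum_i\lambda_ic_i(Z)\le\beta w(Z).\qedhere$$
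\end{proof}

\section{Fitting with $O(k)$ facets: Proof of Theorem~\ref{thm:bi}}

We begin with the simpler of our two rules. Call $I\subseteq B$ a \emph{packing} if no two of its points form a separable set. The next lemma combines standard covering and packing arguments, and is proved in Section~\ref{sec:duality}.

\begin{lem}\label{lem:duality}
If every point of $B$ is separable, one can compute in polynomial time a family $\calH$ of free halfspaces covering $B$ and a packing $I$ with $|\calH|=O(|I|)$.
\end{lem}

The rule is as follows.
\begin{enumerate}
\item If some $b\in B$ is not separable, return a single witness set $\wit(b)$, consisting of $b$ and the blocker of $\{b\}$.
\item Otherwise compute $\calH$ and $I$ by Lemma~\ref{lem:duality}. If $|I|\le2k$, return the complement of $\bigcup\calH$.
\item Otherwise, each point of $I$ lies in a free halfspace, and that halfspace contains no other point of $I$. So all points of $I$ are vertices of $\conv(I)$. Let $G$ be the graph of $\conv(I)$. For $b\in I$, let $\wit(b)$ consist of $b$ and the blockers of the pairs $\{b,b'\}$, for all neighbors $b'$ of $b$ in $G$.
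\end{enumerate}

\begin{lem}\label{lem:clean}
In step 3, at most $k$ points of $I$ are clean.
\end{lem}
\begin{proof}
Let $b\in I$ be clean. Since $b\in\wit(b)$, the optimum classifies $b$ correctly, so one of its $k$ halfspaces, say $h$, contains $b$. Suppose that $h$ contains another point of $I$. By Lemma~\ref{lem:hull} it contains a neighbor $b'$ of $b$, and hence a red point of the blocker of $\{b,b'\}$. The optimum misclassifies this witness of $b$, a contradiction. Distinct clean points therefore lie in distinct halfspaces of the optimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
In step 1 the witness set has at most five points. The point $b$ is dirty: either the optimum misclassifies $b$, or it has a halfspace containing $b$, and this halfspace meets the blocker.

In step 3, Lemma~\ref{lem:kirch} and planarity give
$$\sum_{b\in I}|\wit(b)|\le\sum_{b\in I}(1+3\deg_G(b))\le19|I|.$$
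By Lemma~\ref{lem:clean}, at least $|I|-k>|I|/2$ points are dirty.

So Lemma~\ref{lem:ratio} applies with $\beta=38$. The output uses $O(k)$ halfspaces and classifies every surviving point correctly.
\end{proof}

\section{Fitting with $k$ facets: Proof of Theorem~\ref{thm:adv}}

We first prove a statement about finite samples.

\begin{prop}\label{prop:finite}
Let $n\ge k$ labeled points of unit weight be given, let $0<\eps<1/2$, and put $K=\lceil n/(\eps k)\rceil$. In time $2^{\poly(K/\eps)}n^{O(1)}$ one can compute a $k$-polytope that misclassifies at most $4\eps n+O(K^3/\eps)\cdot\opt$ points.
\end{prop}

Call a set $B_1\subseteq B$ \emph{thin} if each of its points is separable and each of its separable subsets has fewer than $K$ points. The \emph{tests} of a thin set $B_1$ are the non-separable traces on $B_1$ of size less than $2K$. The following lemma is the main step.

\begin{lem}\label{lem:witness}
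Let $B_1$ be thin, let $h$ be a halfspace, and let $b\in h\cap B_1$. If $h\cap B_1$ is not separable, then there is a test $T\ni b$ whose blocker meets $h$.
\end{lem}
\begin{proof}
Write $h=\{\chi>0\}$, and let $\{\gamma>0\}$ be a free halfspace containing $b$. After subtracting small constants, we may assume that neither function vanishes on $B\cup R$; this changes no trace.

For distinct locations $p,q$ of points of $B_1$, the equation $\gamma(p)\chi(q)=\gamma(q)\chi(p)$ is a nontrivial linear condition on $\chi$. Perturbing $\chi$ without changing its signs on $B\cup R$, we may assume that none of these equations holds.

For $t\in[0,1]$, let $f_t=(1-t)\gamma+t\chi$ and $T_t=\{f_t>0\}\cap B_1$. Each $f_t$ vanishes at no more than one location of $B_1$. As $t$ increases, $T_t$ therefore runs through a finite sequence of sets in which consecutive sets differ by the points at a single location. All these sets contain $b$. The first is separable and the last is not.

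Let $T=T_t$ be the first non-separable set in the sequence. Its predecessor is separable, so it has fewer than $K$ points. The points of $B_1$ at one location also form a separable set, so there are fewer than $K$ of them. Thus $|T|<2K$, and $T$ is a test.

The halfspace $\{f_t>0\}$ contains $T$, so it contains a point $r$ of the blocker of $T$. Since $f_t(r)>0$ and $\gamma(r)<0$, we have $\chi(r)>0$. That is, $r\in h$.
\end{proof}

We also need to cover a thin set almost optimally. The next lemma is proved in Section~\ref{sec:cover}. It could be replaced by the scheme of \cite{CDRS18}, at the price of an exponent of $n$ that depends on $\eps$.

\begin{lem}\label{lem:cover}
Let $B_1$ be thin, and let $\mu$ be the largest number of its points that $k$ free halfspaces can cover. In time $2^{\poly(K/\eps)}n^{O(1)}$ one can find at most $k$ free halfspaces that cover at least $\mu-\eps n$ of its points.
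\end{lem}

The rule is as follows. All its witnesses are red, so no blue point is ever discarded.
\begin{enumerate}
\item Let $B_0$ be the set of non-separable blue points. Set $B_1=B\setminus B_0$ and $\calG=\emptyset$.
\item While some free halfspace contains at least $K$ points of $B_1$, add it to $\calG$ and remove these points from $B_1$. At the end, $B_1$ is thin and $|\calG|\le n/K\le\eps k$.
\item Apply Lemma~\ref{lem:cover} to $B_1$, obtaining a family $\calH$.
\item For $b\in B_0$, let $\wit(b)$ be the blocker of $\{b\}$. For $b\in B_1$, let $\wit(b)$ be the union of the blockers of the tests that contain $b$.
\item If $\calG\cup\calH$ leaves more than $3\eps n$ blue points uncovered and some witness set is nonempty, return the witness sets.
\item Otherwise, assign each covered blue point to one halfspace of $\calG\cup\calH$ that contains it. Keep the $k$ halfspaces with the most assigned points (all of them, if there are fewer), and return the complement of their union.
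\end{enumerate}

\begin{lem}\label{lem:size}
In every round, $\sum_b|\wit(b)|=O(nK^3)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:shallow} there are $O(nK^2)$ tests. Each contributes at most four witnesses to each of fewer than $2K$ points. The points of $B_0$ contribute at most $4n$ in total.
\end{proof}

\begin{lem}\label{lem:dirty}
Suppose that $\opt<\eps n$. If $\calG\cup\calH$ leaves more than $3\eps n$ blue points uncovered, then more than $\eps n$ points are dirty.
\end{lem}
\begin{proof}
Let $M$ be the set of blue points misclassified by the optimum, and let $D$ be the set of dirty points. Consider $b\in(B_0\cup B_1)\setminus(M\cup D)$. It lies in a halfspace $h$ of the optimum. The optimum misclassifies every red point of $h$, so $h$ avoids $\wit(b)$.

Hence $b\notin B_0$, because every halfspace containing a point of $B_0$ meets its blocker. So $b\in B_1$, and Lemma~\ref{lem:witness} shows that $h\cap B_1$ is separable.

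It follows that $B_0\subseteq M\cup D$, and that $B_1\setminus(M\cup D)$ is covered by at most $k$ separable sets, one for each halfspace of the optimum. By Lemma~\ref{lem:cover}, the number of uncovered blue points is at most
$$|B_0|+|B_1\cap(M\cup D)|+\eps n\le|M|+|D|+\eps n<|D|+2\eps n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
There are at most $n$ rounds, which gives the running time. If $\opt\ge\eps n$, the claimed error bound is at least $n$ and there is nothing to prove. So assume $\opt<\eps n$.

By Lemmas~\ref{lem:size} and~\ref{lem:dirty}, Lemma~\ref{lem:ratio} applies with $\beta=O(K^3/\eps)$. The output contains all surviving red points, so it misclassifies $O(K^3/\eps)\cdot\opt$ red points.

A dirty point has a nonempty witness set. So, by Lemma~\ref{lem:dirty}, step 6 is reached only when at most $3\eps n$ blue points are uncovered. Let $k'=|\calG\cup\calH|\le(1+\eps)k$. If $k'>k$, the halfspaces dropped in step 6 have at most $n(k'-k)/k'\le\eps n$ assigned points. Thus at most $4\eps n$ blue points are misclassified.
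\end{proof}

To pass from the sample to the distribution, we use a known bound, whose short proof we include.

\begin{lem}\label{lem:vc}
The class of $k$-polytopes has VC dimension at most $4k$.
\end{lem}
\begin{proof}
Let $I$ be shattered. Each of its points can be cut off from the others, so all are vertices of $\conv(I)$. The graph of $\conv(I)$ is planar, so it has an independent set $J$ with $|J|\ge|I|/4$. Take a $k$-polytope that excludes exactly the points of $J$. By Lemma~\ref{lem:hull}, each of its halfspaces contains at most one point of $J$. Hence $|J|\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Draw $n=\Theta((k/\eps)\log(1/\eps))$ examples and apply Proposition~\ref{prop:finite}. Here $K=O(\eps^{-2}\log(1/\eps))$, so $K^3/\eps=O(\eps^{-8})$ and the running time is as claimed.

By Lemma~\ref{lem:vc} and the relative uniform convergence bound for VC classes \cite[Chapter~5]{AB99}, the following holds with probability at least $9/10$: every $k$-polytope has true error at most $\eps$ plus twice its error rate on the sample.

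Fix a $k$-polytope of true error at most $\OPT+\eps^9$. By Markov's inequality, with probability at least $9/10$ it misclassifies at most $10n(\OPT+\eps^9)$ examples.

When both events hold, the output has true error at most
$$\eps+8\eps+O(\eps^{-8})(\OPT+\eps^9)=O(\eps)+O(\eps^{-8})\cdot\OPT.$$
Rescaling $\eps$ by a constant completes the proof.
\end{proof}

\section{Massart noise: Proof of Theorem~\ref{thm:massart}}

We first remove most of the noise with an improper learner, using $L_1$ regression as in \cite{KKMS08}. The remaining errors may be placed arbitrarily, and Theorem~\ref{thm:adv} deals with them. In this section red is written $1$ and blue is written $0$.

\begin{lem}\label{lem:improper}
Let $Q^*$ be a $k$-polytope, and let $0<\eta<1$. From examples of $\calD$, in time $\poly(k,1/\eta)$ and with probability at least $9/10$, one can compute an efficiently evaluable function $g\ge0$ with $\E|g(x)-y|\le\err_\calD(Q^*)+2\eta$.
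\end{lem}
\begin{proof}
Let $\calS$ be the class of indicator functions of intersections of at most six open or closed halfspaces. It has constant VC dimension and contains the indicator of every relatively open simplex in $\R^3$.

Let $Q_0$ be the intersection of $Q^*$ with a closed box of probability at least $1-\eta$. It has $O(k)$ vertices, and hence a triangulation with $O(k)$ faces of all dimensions. So $1_{Q_0}$ is a sum of at most $L=O(k)$ members of $\calS$. It therefore belongs to
$$\calF=\Big\{\sum_i\alpha_i\sigma_i:\ \sigma_i\in\calS,\ \alpha_i\ge0,\ \sum_i\alpha_i\le L\Big\}.$$

Let $g$ minimize the empirical mean of $|g(x)-y|$ over $\calF$ on $m$ examples. This is a linear program of polynomial size, because the members of $\calS$ have polynomially many restrictions to the sample, and these can be listed.

The Rademacher complexity of $\calF$ is $O(L/\sqrt m)$. The loss is $1$-Lipschitz and bounded by $L$. So, with probability at least $9/10$, empirical and true losses differ by $O(L/\sqrt m)$ uniformly over $\calF$ \cite{BM02}. For a suitable $m=O(k^2/\eta^2)$ this gives
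$$\E|g(x)-y|\le\err_\calD(Q_0)+\eta\le\err_\calD(Q^*)+2\eta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massart}]
Apply Lemma~\ref{lem:improper} with $\eta=(1-2\zeta)\eps^9/2$. Define a distribution $\calD'$ by drawing a fresh point $x$ and giving it the label $\hat y=1$ with probability $\min(g(x),1)$, and $\hat y=0$ otherwise. Then $\Pr[\hat y\ne y]\le\E|g(x)-y|$. Given $x$, the labels $y$ and $\hat y$ are independent, so
$$2\eta\ge\Pr[\hat y\ne y]-\err_\calD(Q^*)=\E\big[(1-2\zeta(x))\Pr[\hat y\ne1_{Q^*}(x)\mid x]\big]\ge(1-2\zeta)\,\err_{\calD'}(Q^*).$$
Thus $\err_{\calD'}(Q^*)\le\eps^9$. Theorem~\ref{thm:adv}, applied to $\calD'$, returns a $k$-polytope $Q$ with $\err_{\calD'}(Q)=O(\eps)$. Consequently
$$\Pr[x\in Q\triangle Q^*]\le\err_{\calD'}(Q)+\err_{\calD'}(Q^*)=O(\eps).$$
Both stages succeed with probability at least $7/10$. Finally, $\err_\calD(Q^*)=\OPT$, since $Q^*$ predicts the more likely label at every point. Rescaling $\eps$ completes the proof.
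\end{proof}

\section{Max-affine regression: Proof of Theorem~\ref{thm:reg}}

We replace each observation by a vertical column of weighted points.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $U=\sum_i|y_i|^p$ and $\sigma=1/(100p)$. Choose a rational $t_0>0$ with $nt_0^p\le\delta$. Put $t_{-1}=0$, and for $j\ge0$ put $t_j=(1+\sigma)^jt_0$ and $w_j=t_j^p-t_{j-1}^p$. Let $J$ be the first index with $w_J>38U$; it is polynomially bounded.

For each $i$ and each $0\le j\le J$, create a red point $(x_i,y_i+t_j)$ and a blue point $(x_i,y_i-t_j)$, both of weight $w_j$.

The epigraph of a max-affine function $\psi$ with $k$ pieces is a $k$-polytope. Let $e_i=|\psi(x_i)-y_i|$. The points that the epigraph misclassifies in column $i$ all have the same color, and their indices are $0,\dots,j$ for some $j\ge-1$. Their total weight is $m_i=t_j^p$. Moreover $t_j\le e_i$, and $e_i\le t_{j+1}$ if $j<J$. Therefore
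\begin{equation}\label{eq:column}
m_i\le e_i^p,\qquad\text{and}\qquad e_i^p\le(1+\sigma)^pm_i+t_0^p\quad\text{if } j<J.
\end{equation}
The first inequality gives $\opt\le\sum_i|\varphi^*(x_i)-y_i|^p$. Applied to $\psi=0$, it also gives $\opt\le U$.

Run the algorithm of Theorem~\ref{thm:bi}. Its output misclassifies weight at most $38U<w_J$, so it classifies all points of index $J$ correctly. Drop the halfspaces that contain no blue point; this does not increase the error.

Each remaining halfspace contains a blue point of some column and avoids the top red point of that column. It thus has the form $\{(x,z): z<a(x)\}$ with $a$ affine. Let $\varphi$ be the maximum of these $O(k)$ functions. Its epigraph is the polytope we have kept, so \eqref{eq:column} gives
$$\sum_i|\varphi(x_i)-y_i|^p\le38(1+\sigma)^p\,\opt+nt_0^p\le39\,\opt+\delta.\qedhere$$
\end{proof}

\section{Postponed proofs}

\subsection{Covers and packings: Proof of Lemma~\ref{lem:duality}}\label{sec:duality}

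Assume $m=|B|\ge1$. List one free halfspace for each trace on $B\cup R$ that avoids $R$. Let $\tau^*\ge1$ be the value of the linear program for fractionally covering $B$ by these halfspaces. For points and halfspaces in $\R^3$, a cover of size $O(\tau^*)$ can be found in polynomial time \cite{BG95,CGKS12}. Let $\calH$ be such a cover.

An optimal dual solution gives weights $u_b\in[0,1]$ of total $\tau^*$ such that every free halfspace has weight at most one. Let $X$ contain $\lfloor2mu_b\rfloor$ copies of each $b$. Then $|X|\ge2m\tau^*-m\ge m\tau^*$, and every free halfspace contains at most $2m$ points of $X$.

Join two points of $X$ if they lie in a common free halfspace. By Lemma~\ref{lem:shallow}, this graph has $O(m|X|)$ edges. The minimum-degree greedy algorithm therefore finds an independent set of size $\Omega(|X|/m)=\Omega(\tau^*)$. Copies of the same point are adjacent, so this set is a packing. \qed

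\subsection{Covering a thin set: Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

If $R$ is empty, one halfspace covers $B_1$, so assume it is not. Let $\Gamma$ be the graph on $B_1$ whose edges are the separable pairs. For $b\in B_1$, put
$$C_b=\{u\in\mathbb S^2: u\cdot(b-r)>0\text{ for all } r\in R\}.$$
These sets of directions also appear in \cite{HJR19}. Each $C_b$ is the intersection of the sphere with a nonempty open convex cone that avoids the origin, so it is open and path-connected. Two points $b,b'$ are adjacent exactly when $C_b\cap C_{b'}\ne\emptyset$.

Choose a point in each nonempty pairwise intersection, and draw a curve in each $C_b$ through its chosen points. This shows that $\Gamma$ is a string graph, that is, an intersection graph of curves in the plane. Since $B_1$ is thin, Lemma~\ref{lem:shallow} shows that every induced subgraph of $\Gamma$ on $v$ vertices has $O(Kv)$ edges.

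We use two results on separators. A set of vertices is an \emph{$\alpha$-separator} if every component left after its removal has at most an $\alpha$ fraction of the vertices.
\begin{itemize}
\item A string graph with $m$ edges has a $2/3$-separator of size $O(\sqrt m)$ \cite{Lee17}.
\item If a graph on $v$ vertices has a $2/3$-separator of size $a\ge1$, then a $3/4$-separator of size $O(a\log v)$ can be found in polynomial time \cite{FHL08}.
\end{itemize}
So in any induced subgraph of $\Gamma$ on $v$ vertices we can find a $3/4$-separator of size $O(\sqrt K\,v^{3/4})$.

Apply this recursively to every component with more than $s$ vertices. Charge each separator evenly to the vertices of its component. The components containing a given vertex shrink geometrically, so each vertex is charged $O(\sqrt K\,s^{-1/4})$ in total. For a suitable $s=O(K^2/\eps^4)$, the set $Y$ of removed vertices thus has size at most $\eps n$.

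A separable set is a clique of $\Gamma$, so every separable subset of $B_1\setminus Y$ lies in one component of $\Gamma-Y$. For each component and each $j\le s$, compute the largest number of its points that $j$ separable sets can cover. Dynamic programming over subsets does this in time $2^{O(s)}n^{O(1)}$. A knapsack computation then distributes the budget $k$ optimally among the components. The result covers at least $\mu-|Y|\ge\mu-\eps n$ points. \qed

\subsection{Unions of disks: Proof of Corollary~\ref{cor:disks}}\label{sec:disks}

Color blue the points that should be covered by disks, and lift each $x\in\R^2$ to $(x,\|x\|^2)$. Open disks, together with the empty set, correspond to the \emph{lower} halfspaces $\{(x,z):z<a(x)\}$. We must ensure that Algorithm~\ref{algo:main} outputs only lower halfspaces.

List one lower halfspace for each trace that a lower halfspace has on the lifted input. Add three red points of infinite weight, forming a horizontal triangle whose projection contains all input points. Place the triangle above all lifted points and high enough to avoid all listed halfspaces.

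An optimal union of disks now corresponds to a $k$-polytope that classifies the three new points correctly. The proofs of Theorem~\ref{thm:bi} and Proposition~\ref{prop:finite} use nothing about the reference polytope except the set of points it misclassifies, so they apply with this polytope as the optimum. The new points are never discarded. (In step 5 of the second rule, we now require some witness of finite weight. Every dirty point has one.)

Every blue point lies vertically below the triangle. Hence a free halfspace that contains a blue point is a lower halfspace, and all other halfspaces can be dropped from the output. Lemmas~\ref{lem:vc} and~\ref{lem:improper} apply to the lifted points unchanged, which gives the two learning statements. \qed

\begin{thebibliography}{99}\small

\bibitem{ALP22} M.~A. Abam, A.~M. Lavasani and D.~Pankratov. Maximum weight convex polytope. arXiv:2207.12915, 2022.

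\bibitem{AB99} M.~Anthony and P.~L. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem{BE85} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Annals of Discrete Mathematics} 25, 1985.

\bibitem{BM02} P.~L. Bartlett and S.~Mendelson. Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.} 3, 2002.

\bibitem{BG95} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.} 14, 1995.

\bibitem{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{SODA}, 2012.

\bibitem{CDRS18} S.~Chaplick, M.~De, A.~Ravsky and J.~Spoerhase. Approximation schemes for geometric coverage problems. In \emph{ESA}, 2018.

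\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{DKS18} I.~Diakonikolas, D.~M. Kane and A.~Stewart. Learning geometric concepts with nasty noise. In \emph{STOC}, 2018.

\bibitem{DG95} D.~P. Dobkin and D.~Gunopulos. Concept learning with geometric hypotheses. In \emph{COLT}, 1995.

\bibitem{EGR25} T.~Eden, L.~Glinskih and S.~Raskhodnikova. Fast agnostic learners in the plane. arXiv:2510.18057, 2025.

\bibitem{FHL08} U.~Feige, M.~Hajiaghayi and J.~R. Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{FK96} P.~Fischer and S.~Kwek. Minimizing disagreement for geometric regions using dynamic programming, with applications to machine learning and computer graphics. eCOLT technical report, 1996.

\bibitem{Fre87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.

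\bibitem{GPGR19} A.~Ghosh, A.~Pananjady, A.~Guntuboyina and K.~Ramchandran. Max-affine regression: provable, tractable, and near-optimal statistical estimation. arXiv:1906.09255, 2019.

\bibitem{GKKT17} S.~Goel, V.~Kanade, A.~Klivans and J.~Thaler. Reliably learning the ReLU in polynomial time. In \emph{COLT}, 2017.

\bibitem{GKKN18} L.-A. Gottlieb, E.~Kaufman, A.~Kontorovich and G.~Nivasch. Learning convex polytopes with margin. In \emph{NeurIPS}, 2018.

\bibitem{HJR19} S.~Har-Peled, M.~Jones and S.~Rahul. Active learning a convex body in low dimensions. arXiv:1903.03693, 2019.

\bibitem{KKMS08} A.~T. Kalai, A.~R. Klivans, Y.~Mansour and R.~A. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.} 37, 2008.

\bibitem{Kir03} P.~Kirchberger. \"Uber Tchebychefsche Ann\"aherungsmethoden. \emph{Math. Ann.} 57, 1903.

\bibitem{Lee17} J.~R. Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.

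\bibitem{MB09} A.~Magnani and S.~P. Boyd. Convex piecewise-linear fitting. \emph{Optim. Eng.} 10, 2009.

\bibitem{MN06} P.~Massart and \'E.~N\'ed\'elec. Risk bounds for statistical learning. \emph{Ann. Statist.} 34, 2006.

\bibitem{MR10} N.~H. Mustafa and S.~Ray. Improved results on geometric hitting set problems. \emph{Discrete Comput. Geom.} 44, 2010.

\bibitem{NPF26} G.~Nuntasombat, N.~Phetmak and J.~Fakcharoenphol. Robust bichromatic classification in 3D using planes and slices. arXiv:2607.19754, 2026.

\bibitem{TV26} S.~Tikhonov and A.~Vasilyan. Proper agnostic learning of functions of halfspaces under Gaussian marginals. arXiv:2605.27594, 2026.

\end{thebibliography}

\end{document}
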